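\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tnu}{\widetilde{\nu}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Fix}{Fix}
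\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}

\title[Endomorphisms of Kummer models]{Endomorphisms of modifications of quotients of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal projective modification of $A/G$, where $A$ is an abelian variety and $G$ is a finite group acting freely in codimension one. If the characteristic divides $|G|$, we impose a condition on the fixed loci, which holds for abelian groups and for isolated fixed points. We show that every surjective self morphism of $X$ is a quotient by finitely many translations of $A$, followed by a purely inseparable morphism. This gives a necessary and sufficient condition for all separable surjective self morphisms to be automorphisms, extending a theorem of Oguiso on varieties of Ueno type. We also extend his description of the automorphism group, with an application to the Kawaguchi--Silverman Conjecture, and determine the inseparable self morphisms of a variety of Ueno type.
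\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

We work over an algebraically closed field $K$ of any characteristic $p\ge 0$. As in \cite{Og24}, $\End(V)$ denotes the monoid of {\it separable} surjective self morphisms of a normal projective variety $V$. Other morphisms are not assumed to be separable. The results of the paper are Theorems \ref{mainthm1}, \ref{mainthm2} and \ref{mainthm3}.

\subsection{Kummer models and the main theorem}\label{subsect11}
\hfill

Let $p\ne 2,3$ and let $E$ be an elliptic curve with a group automorphism of order $k\in\{2,3,4,6\}$. Blowing up the singular points of the diagonal quotient $E^n/\mu_k$ gives a smooth variety $X_k^n$, called a variety of Ueno type when $n\ge3$. Oguiso's main theorem in \cite{Og24} says that, for $n\ge 3$, we have $\End(X_k^n)=\Aut(X_k^n)$ and every automorphism comes from $E^n$. His proof recognizes the exceptional divisors as the only images of $\P^{n-1}$ in $X_k^n$. We consider the following larger class, in which the exceptional divisors may have infinite orbits under a self morphism.

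\begin{definition}\label{def1}
Let $A$ be an abelian variety of dimension $n\ge2$, and let $G$ be a finite group of automorphisms of the variety $A$, acting freely in codimension one. Let $\pi:A\to\oX:=A/G$ be the quotient morphism. We assume that $G$ contains no non-trivial translation; this can be arranged by an isogeny without changing $\oX$. We write $t_a$ for the translation by $a$ and $g'$ for the linear part of $g$. A subgroup of $A$ is {\it $G$-stable} if all $g'$ ($g\in G$) preserve it.
\begin{enumerate}
\item A {\it Kummer model} of $(A,G)$ is a normal projective variety $X$ with a birational morphism $\nu:X\to\oX$. We denote by $\rho:\tX\to X=\tX/G$ the normalization of $X$ in $K(A)$, and by $\tnu:\tX\to A$ the induced birational morphism. Birational self maps of $A$ are regular, so $\Aut(\tX)\subset\Aut(A)$. We set
$$T_X:=\{a\in A\,|\,t_a\in\Aut(\tX)\}.$$
\item If $g\in G$ has a fixed point, then $\Fix(g)$ is a finite union of translates of the abelian subvariety $A_g:=\ker(g'-1)^0_{\rm red}$. We call $G$ {\it parallel} if $A_g$ is $G$-stable for all such $g$.
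\item We call $G$ {\it tame} if $p=0$ or $p\nmid|G|$.
\end{enumerate}
\end{definition}

Abelian groups are parallel, and so are groups acting freely outside a finite set.

\begin{theorem}\label{mainthm1}
Let $X$ be any Kummer model of $(A,G)$, where $G$ is tame or parallel.
\begin{enumerate}
\item Let $f:X\to X$ be a surjective morphism of separable degree $s$. Then there is a $G$-stable subgroup $\Lambda\subset T_X$ of order $s$ such that $f$ factors as
$$X=\tX/G\longrightarrow \tX/(\Lambda\rtimes G)\longrightarrow X,$$
where the first morphism is the natural one and the second is finite and purely inseparable (an isomorphism if $f$ is separable).
\item Every element of $\End(X)$ is \'etale in codimension one.
\item The following are equivalent:
\begin{enumerate}
\item $T_X$ is finite;
\item every surjective self morphism of $X$ is bijective;
\item $\End(X)=\Aut(X)$.
\end{enumerate}
\end{enumerate}
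\end{theorem}

\begin{remark}\label{rem1}
\begin{enumerate}
\item For $p=0$ the theorem applies to every Kummer model. By Lemma \ref{lem22}, $T_X$ is finite as soon as $\nu$ contracts one divisor to a point. It is also finite if $\nu$ is not an isomorphism and $0$ and $A$ are the only $G$-stable abelian subvarieties. So the equality $\End(X)=\Aut(X)$ holds for every projective resolution of $E^n/\mu_k$ ($n\ge2$), and for every normal projective variety with a birational morphism onto $X_k^n$.
\item For $X=\oX$, self morphisms which are \'etale in codimension one lift to $A$ (\cite{NZ10}, \cite[Section 8]{CMZ20}). For a smooth complex $X$ with $\kappa(X)\ge0$, assertion (2) is classical \cite{Fu02}. In Theorem \ref{mainthm1}, $X$ may be singular or rationally connected, and $f$ need not lift to $A$ (Remark \ref{rem2}).
\item We do not know whether the theorem holds when $p$ divides $|G|$ and $G$ is not parallel. The hypothesis on $G$ enters only in Proposition \ref{prop21}.
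\end{enumerate}
\end{remark}

Theorem \ref{mainthm1} is proved in Section \ref{sect2}. We construct an $f$-equivariant fibration for which the exceptional divisors with infinite orbit are vertical. On its generic fiber, an iterate of $f$ lifts to a finite cover, and the Lang--N\'eron theorem then produces the translations. The first step follows ideas of Cantat \cite{Ca10} and of Meng and Zhang, who introduced the dynamical Iitaka fibration in \cite{MZ23}.

\subsection{Automorphism groups and the Kawaguchi--Silverman Conjecture}\label{subsect12}
\hfill

For a surjective self morphism $f$ of a projective variety over $\overline{\Q}$, the Kawaguchi--Silverman Conjecture (KSC) predicts that the arithmetic degree of a point with Zariski dense orbit equals the first dynamical degree of $f$ \cite{KS16b}. Oguiso deduces KSC for $X_k^n$ from his description of $\Aut(X_k^n)$. Both statements extend as follows.

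\begin{theorem}\label{mainthm2}
Assume that $G$ is parallel.
\begin{enumerate}
\item Let $\psi:\oX\dashrightarrow\oX$ be a dominant rational map, defined outside a closed subset of codimension $\ge3$. Then $\psi$ is a morphism, and $\psi\circ\pi=\pi\circ\psi_A$ for a surjective morphism $\psi_A:A\to A$.
\item Let $X$ be a Kummer model such that $\nu(\Exc(\nu))$ has codimension $\ge3$. Then every surjective self morphism of $X$ is induced by one of $A$, and
$$\Aut(X)=N_X/G,$$
where $N_X$ is the normalizer of $G$ in $\Aut(\tX)\subset\Aut(A)$. If $K=\overline{\Q}$, then KSC holds for $\End(X)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem2}
\begin{enumerate}
\item The bound $3$ is optimal in every dimension. Let $J$ be a very general complex Jacobian surface. The group $\Aut({\rm Km}\,J)$ is infinite \cite{Ko98}, but only $16$ of its elements descend to $J/\pm1$. Hence (2) fails for ${\rm Km}\,J\times A'$, where $A'$ is any abelian variety, and here $\nu(\Exc(\nu))$ has codimension $2$.
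\item For blow-ups of smooth varieties along smooth centers of dimension $r$ in characteristic $0$, Lesieutre and Litt \cite{LL19}, extending \cite{BC13}, show that an {\it iterate} of each automorphism descends if $2r+3\le n$, or if $r+3\le n$ and the exceptional divisor has polyhedral nef cone. Theorem \ref{mainthm2} needs no iterate, but it is specific to quotients of abelian varieties.
\end{enumerate}
\end{remark}

The proof is in Section \ref{sect3}.

\subsection{Inseparable self morphisms of a variety of Ueno type}\label{subsect13}
\hfill

Suppose that the set $\Sigma\subset A$ of points with non-trivial stabilizer is finite and non-empty. Then $X(A,G):=(\Bl_\Sigma A)/G$ is a Kummer model. We have $X(E^n,\mu_k)=X_k^n$ for $p\ne2,3$, and the definition also makes sense for $p=2,3$. For $q=p^r$ with $r\ge 0$, let $\Fr_q:X\to X^{(q)}$ be the relative Frobenius morphism.

\begin{theorem}\label{mainthm3}
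Let $X=X(A,G)$ with $n\ge3$ and $p$ arbitrary, or let $X=X_k^2$ with $p\ne2,3$. Then $\End(X)=\Aut(X)$. If $p>0$, every surjective self morphism of $X$ has the form $\iota\circ\Fr_q$, where $\iota:X^{(q)}\to X$ is an isomorphism. If $n\ge3$, then $\Aut(X)=N(G)/G$, where $N(G)$ is the normalizer of $G$ in $\Aut(A)$.
\end{theorem}

Whether $\End(X_k^2)=\Aut(X_k^2)$ for $k=3,4,6$ is asked in \cite{Og24}. That particular equality can also be derived from Nakayama's finiteness theorem for negative curves (\cite{Na02}, \cite{Na10}). Theorem \ref{mainthm3} is proved in Section \ref{sect4}.

\section{Proof of Theorem \ref{mainthm1}}\label{sect2}

A field extension is called unramified at a prime divisor if the corresponding normalization is \'etale over its generic point. Separable degrees are written $[\ :\ ]_s$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] A surjective self morphism of a normal projective variety is finite. (The proof of \cite[Lemma 2.1 (2)]{Og24} does not use separability.)
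\item[(F2)] The rational points of an abelian variety over a finitely generated field form a finitely generated group. If $L\supset K$ is algebraically closed and $M/L$ is a finitely generated field extension, then $A(M)/A(L)$ is finitely generated (Mordell--Weil and Lang--N\'eron, see \cite{Co06}).
\item[(F3)] A finite normal cover of a smooth variety is \'etale if it is unramified at all prime divisors \cite[X, 3.1]{SGA1}. A connected finite \'etale cover of an abelian variety is a separable isogeny, after a choice of origin \cite[Section 18]{Mm70}. In particular there are finitely many such covers of each degree.
\item[(F4)] A smooth curve over an algebraically closed field has finitely many connected \'etale Galois covers of any given degree not divisible by the characteristic \cite[XIII, 2.12]{SGA1}.
\end{enumerate}

We begin with three lemmas on abelian varieties.

\begin{lemma}\label{lem21}
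Let $T\subset A$ be a $G$-stable abelian subvariety. There are a morphism $\lambda:A\to T$ and an integer $N\ge1$ such that
$$\lambda(gx)=g'\lambda(x),\qquad \lambda(x+t)=\lambda(x)+Nt\qquad(g\in G,\ x\in A,\ t\in T).$$
\end{lemma}
\begin{proof}
By Poincar\'e's reducibility theorem, there is a homomorphism $\lambda_0:A\to T$ whose restriction to $T$ is multiplication by a positive integer. Take $\lambda(x):=\sum_{g\in G}(g')^{-1}\lambda_0(gx)$.
\end{proof}

\begin{lemma}\label{lem22}
The group $T_X$ is closed in $A$. Its identity component is $G$-stable and preserves every $\tnu$-exceptional prime divisor. If $T_X$ is infinite, then $\End(X)\ne\Aut(X)$.
\end{lemma}
\begin{proof}
Let $H$ be an effective ample divisor on $\tX$. Then $D:=\tnu^*\tnu_*H-H$ is effective and exceptional, and $-D$ is $\tnu$-ample. So $\tX$ is the blow-up of $A$ along $\sI:=\tnu_*\sO(-rD)$ for suitable $r\ge1$. The translations preserving $\sI$ form a closed subgroup $S$ of $A$, contained in $T_X$. It contains the finite index subgroup of $T_X$ preserving each exceptional prime divisor. Hence $T_X$ is closed and its identity component $T$ lies in $S$. The group $T$ is $G$-stable since $G\subset\Aut(\tX)$. Being divisible, it acts trivially on the finite set of exceptional prime divisors.

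Assume $T\ne0$ and take $\lambda$, $N$ as in Lemma \ref{lem21}. Set $c:=\max(p,1)$ and
$$u:A\to A,\qquad u(x):=x+c\lambda(x).$$
Then $u$ commutes with $G$ and induces the identity on $A/T$, and $u'|_T$ is multiplication by $1+cN$. So $u$ is finite \'etale of degree $(1+cN)^{2\dim T}>1$. The pullbacks of $\sI$ to $T\times A$ by the addition and by the projection agree. Pulling back further by $(c\lambda,{\rm id})$ gives $u^*\sI=\sI$. Thus $u$ lifts to $\tX$, and it descends to a separable self morphism of $X$ of degree $\deg u$.
\end{proof}

The next lemma is a form of the lifting argument in \cite[Section 8]{CMZ20}.

\begin{lemma}\label{lem23}
Let $T$ be an abelian variety over an algebraically closed field $L\supset K$, with function field $M$. Let $\eta\in A(\overline{M})$ lie over the generic point of $A$, and assume $\pi(\eta)\in\oX(M)$. If $M(\eta)/M$ is unramified at all prime divisors of $T$, then $\eta\in A(M)$.
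\end{lemma}
\begin{proof}
The extension $M(\eta)/M$ is Galois, and for $\tau$ in its Galois group we have $\tau\eta=g\eta$ with $g\in G$. By (F3), the normalization $T'$ of $T$ in $M(\eta)$ is an abelian variety, on which $\tau$ is a translation of finite order. The point $\eta$ defines a morphism $T'\to A_L$, which is a homomorphism followed by a translation. So $\tau\eta=\eta+a$ for a torsion point $a$, necessarily in $A(K)$. Since $\eta$ is generic, $g=t_a$. Hence $g=1$ and $\tau=1$.
\end{proof}

For the rest of this section, $f:X\to X$ is a surjective morphism of separable degree $s$. Call a prime divisor $D\subset X$ {\it rigid} if $H^0(X\setminus D,\sO_X)=K$. Every $\nu$-exceptional prime divisor is rigid. For $\Q$-factorial varieties in characteristic $0$, part (2) below is in \cite[Section 2]{MZ23}; the argument goes back to \cite{Na02}.

\begin{lemma}\label{lem24}
\begin{enumerate}
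\item For every prime divisor $D$, the classes of $f^i(D)$ $(i\ge0)$ generate a finitely generated subgroup of $\Cl(X)$. Moreover, $f_*$ is injective on $\Cl(X)\otimes\Q$.
\item The map $D\mapsto f(D)$ is a permutation of the set of rigid prime divisors, with inverse $D\mapsto f^{-1}(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finitely generated field $K_0\subset K$ over which $A$, the elements of $G$, $X$, $\nu$, $f$, the exceptional prime divisors and a given finite set of prime divisors are all defined. The quotient of $\Cl(X_{K_0})$ by the exceptional classes is $\Cl(\oX_{K_0})$. As $G$ is free in codimension one, the latter maps to ${\rm Pic}(A_{K_0})$ with kernel contained in ${\rm Hom}(G,K_0^\times)$. So $\Cl(X_{K_0})$ is finitely generated, by (F2) and the finite generation of the N\'eron--Severi group. If $D$ is defined over $K_0$, so are all $f^i(D)$. Since $f_*f^*=\deg f$, the map $f_*$ is surjective, hence injective, on $\Cl(X_{K_0})\otimes\Q$. Letting $K_0$ grow proves (1).

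Let $D$ be rigid and let $D'$ be a prime divisor with $f(D')=f(D)$. By (1), a positive multiple of $D'$ is linearly equivalent to a positive multiple of $D$, so $D'=D$. Thus $f^{-1}(f(D))=D$. Next, for any prime divisor $C$, the ring $H^0(X\setminus f^{-1}(C),\sO_X)$ is an integral extension of $H^0(X\setminus C,\sO_X)$, because $f$ is finite and $X$ is normal. One of these rings is therefore $K$ if and only if the other is. So $f(D)$ is rigid. Likewise every component of $f^{-1}(D)$ is rigid, and then it equals $f^{-1}(D)$ by what we just showed.
\end{proof}

We call a rigid prime divisor {\it periodic} or {\it wandering} according as its orbit under this permutation is finite or infinite.

Set $F:=K(X)$ and $\tF:=K(A)$. Let $\Omega$ be an algebraic closure of $\tF$, and let $P\subset\Omega$ be the perfect closure of $F$ (so $P=F$ if $p=0$). Extend $f^*:F\to F$ to a $K$-automorphism $\phi$ of $\Omega$. We set
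$$L_0:=\bigcap_{m\ge0}\phi^m(P),\qquad F_0:=F\cap L_0,$$
and let $L$ be the algebraic closure of $L_0$ in $\Omega$. Then $L_0$ is the perfect closure of $F_0$, and $\phi(L_0)=L_0$, $\phi(L)=L$.

\begin{lemma}\label{lem25}
The field $F_0$ is algebraically closed in $F$, and $[FL:\phi^m(F)L]_s=s^m$ for all $m\ge0$.
\end{lemma}
\begin{proof}
Let $L_1:=L\cap P$. Its elements are separable over $L_0$ and purely inseparable over $FL_0$, so $L_1\subset FL_0$. As $FL_0/L_0$ is finitely generated, $L_1/L_0$ is finite. The subfield $\phi(L_1)\subset L_1$ has the same degree over $L_0$, so it equals $L_1$. Hence $L_1\subset\phi^m(P)$ for all $m$, that is, $L_1=L_0$. This gives the first claim. Since $L/L_0$ is Galois, it also shows that $L$ and $P$ are linearly disjoint over $L_0$. Therefore $[PL:\phi^m(P)L]=[P:\phi^m(P)]=s^m$. The second claim follows because $PL$ is the perfect closure of $FL$.
\end{proof}

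Let $B$ be a normal projective variety with function field $F_0$. The generic fiber of $X\dashrightarrow B$ is geometrically irreducible by Lemma \ref{lem25}. A prime divisor $D$ on $X$ or $\tX$ is {\it vertical} if it does not dominate $B$. For $D\subset X$ this means that the valuation $v_D$, extended to $P$, is non-trivial on $L_0$. Since $v_D\circ\phi$ is a positive multiple of $v_{f(D)}$ and $\phi(L_0)=L_0$,
\begin{equation}\label{eq21}
\text{$D$ is vertical if and only if $f(D)$ is vertical.}
\end{equation}

\begin{lemma}\label{lem26}
Let $W$ be a wandering divisor.
\begin{enumerate}
\item $W$ is vertical.
\item If a surjective morphism $\beta:X\to Z$ onto a projective variety maps $W$ to a point, then $\beta^*K(Z)\subset L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $W_i:=f^i(W)$ and $f^*W_{i+1}=e_iW_i$. Along all but finitely many prime divisors, the ramification index of $f$ is a power of $p$ (read $1$ if $p=0$). By \eqref{eq21} we may replace $W$ by some $W_i$, and so assume that $e_i$ is a power of $p$ for all $i\ge0$. By Lemma \ref{lem24} (1), the classes of these $W_i$ generate a finitely generated group. Let $N$ be the order of its torsion subgroup, and choose a non-trivial relation
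$$\dv(u)=\sum_{i=0}^ra_iW_i,\qquad u\in F^\times.$$
For each $m\ge1$, there are a power $q$ of $p$ and an integral combination $D_m$ of $W_m,\dots,W_{m+r}$ with $(f^m)^*D_m=\dv(u^q)$. Applying $f^m_*$ shows that the class of $D_m$ is torsion. Thus $ND_m=\dv(u_m)$ for some $u_m\in F^\times$, and $u^{qN}/\phi^m(u_m)$ is constant. So $u^N\in\phi^m(P)$ for every $m$, that is, $u^N\in L_0$. Hence each $W_i$ with $a_i\ne0$ is vertical, and (1) follows from \eqref{eq21}.

For (2), let $\varpi:X'\to B$ be the normalized graph of $X\dashrightarrow B$. Over a dense open set $B^0\subset B$, its fibers are irreducible of dimension $n-\dim B$. The divisors $W_{-m}$ are pairwise distinct, so for some $m\ge0$ the strict transform of $W_{-m}$ meets $\varpi^{-1}(B^0)$. Being vertical, it contains a whole fiber $\varpi^{-1}(b)$, by a dimension count. The morphism $\gamma:X'\to Z$ induced by $\beta\circ f^m$ maps this fiber to a point. Let $V$ be an affine neighborhood of that point. As $\varpi$ is proper, $\gamma^{-1}(V)$ contains $\varpi^{-1}(B')$ for a neighborhood $B'$ of $b$. Regular functions on $\varpi^{-1}(B')$ are algebraic over $F_0$. Therefore $\phi^m(\beta^*K(Z))\subset L=\phi^m(L)$.
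\end{proof}

Let $\xi\in A(\tF)$ be the tautological point, so that $K(\xi)=\tF$. The following proposition takes the place of a lift of $f$ to $A$.

\begin{proposition}\label{prop21}
Assume that $G$ is tame or parallel. Then there are a finite extension $FL\subset M\subset\Omega$ and integers $r,N\ge1$ such that $\phi^r(M)\subset M$ and $N\xi\in A(M)$.
\end{proposition}
\begin{proof}
The extension $\tF/F$ is unramified at every non-exceptional prime divisor of $X$. By base change, for $F\subset F_1\subset\tF$ and a prime divisor $D\subset X$:
\begin{equation}\label{eq22}
\text{if $F_1/F$ is unramified at $f^m(D)$, then $F\phi^m(F_1)/F$ is unramified at $D$.}
\end{equation}

{\it Case 1: $G$ is tame.} By Lemma \ref{lem26} (1), the orbits of the exceptional prime divisors contain only finitely many non-vertical divisors. Choose a smooth dense open set $X^0\subset X$ which avoids these and on which $X\dashrightarrow B$ is defined. By \eqref{eq22} and (F3), the normalization of $X^0$ in $F\phi^m(\tF)$ is \'etale outside vertical divisors. It is thus \'etale over the generic fiber of $X^0\to B$, for every $m\ge0$. Extend the scalars of this fiber to $L$, take the reduced structure, and let $U$ be a smooth dense affine open subset. Then $U$ is an $L$-variety with function field $FL$. Each $FL\phi^m(\tF)$ is the function field of a connected \'etale Galois cover $U_m\to U$, of degree dividing $|G|$.

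Let $U'_j\to U$ be the cover given by the compositum of these fields for $0\le m\le j$. We claim that its degree is bounded. We may assume $\dim U\ge1$, and for this claim we may enlarge $L$ to an uncountable algebraically closed field. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo83}, a very general linear curve section $C\subset U$ is smooth and has irreducible preimage in every $U'_j$. By (F4), the covers $U_m\times_UC$ fall into finitely many isomorphism classes. This bounds the degree of $U'_j\times_UC$ over $C$, and proves the claim. So the compositum $M$ of $L$ and all $\phi^m(\tF)$ ($m\ge0$) is finite over $FL$. It has the required properties with $r=N=1$.

{\it Case 2: $G$ is parallel.} Let $I\subset G$ be the union of the inertia groups of the prime divisors of $\tX$ lying over wandering exceptional divisors. Let $g\in I$ fix pointwise such a divisor $\widetilde W$. Then $\tnu(\widetilde W)$ lies in a translate of $A_g$. As $A_g$ is $G$-stable, we have a surjective morphism $X\to(A/A_g)/G$, and it maps $\rho(\widetilde W)$ to a point. By Lemma \ref{lem26} (2), the image of $\xi$ in $A/A_g$ is an $L$-point.

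Let $A_1$ be the reduced identity component of $\bigcap_{g\in I}A_g$, with $A_1=A$ if $I=\emptyset$. It is $G$-stable. Since $A/A_1\to\prod_{g\in I}A/A_g$ is finite, the image of $\xi$ in $A/A_1$ is an $L$-point.

Let $G_1$ be the normal subgroup of those $g\in G$ for which $g'$ is the identity on $A_1$, and set $F_1:=\tF^{G_1}$. Since $I\subset G_1$, the extension $F_1/F$ ramifies only at periodic exceptional divisors. Choose $r$ so that $f^r$ preserves each of these. By \eqref{eq22}, $F\phi^{rm}(F_1)/F$ ramifies only at exceptional divisors. Hence $\tF\phi^{rm}(F_1)/\tF$ is unramified at all prime divisors of $A$, and its degree is at most $|G|$. By (F3) there are only finitely many such extensions. So the compositum $M$ of $L$ and all $\phi^{rm}(F_1)$ ($m\ge0$) is finite over $FL$, and $\phi^r(M)\subset M$.

Finally, let $\lambda:A\to A_1$ be as in Lemma \ref{lem21}. It is $G_1$-invariant, so $\lambda(\xi)\in A_1(F_1)$. The morphism $A\to A_1\times A/A_1$ given by $\lambda$ and the projection is an isogeny followed by a translation, and it sends $\xi$ to an $M$-point. Thus a positive multiple of $\xi$ lies in $A(M)$.
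\end{proof}

For $m\ge1$, define
$$\Lambda_m:=\{a\in A(K)\,|\,t_a^*\in\Aut(\tF)\text{ is the identity on }\phi^m(F)\}.$$
These groups are $G$-stable and increase with $m$. The morphism $f^m\circ\rho:\tX\to X$ is finite, so it is the normalization of $X$ in the extension $\phi^m:F\to\tF$. Hence $\Aut(\tF/\phi^m(F))$ acts regularly on $\tX$. This group contains $\Gamma_m:=\Lambda_m\rtimes G$ and has order at most $s^m|G|$. Therefore
\begin{equation}\label{eq23}
\Lambda_m\subset T_X,\qquad |\Lambda_m|\le s^m.
\end{equation}

\begin{lemma}\label{lem27}
Let $M\subset\Omega$ be a finite extension of $FL$ such that $\phi^m(M)\subset M$ and $A(M)$ contains a positive multiple of $\xi$. Then
$$|\Lambda_m|\ge[\tF\phi^m(M):\phi^m(M)]_s\ge\frac{s^m}{[M:FL]}.$$
\end{lemma}
\begin{proof}
As $A$ is defined over $K$, $\phi$ acts on $A(\Omega)$ as a group automorphism, and it maps $A(L)$ onto itself. So $\phi^m$ induces an injective endomorphism of $A(M)/A(L)$. This group is finitely generated by (F2), so the cokernel is finite. Hence $N'\xi\in A(\phi^m(M))$ for some $N'\ge1$.

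For $\tau\in\Aut(\Omega/\phi^m(M))$, we get $\tau\xi=\xi+a$ with $N'a=0$. Then $a\in A(K)$ and $\tau|_{\tF}=t_a^*$. Since $\tau$ is the identity on $\phi^m(F)$, we have $a\in\Lambda_m$. Counting the conjugates of $\xi$ over $\phi^m(M)$ gives the first inequality. The second follows from Lemma \ref{lem25}, because $\tF\phi^m(M)\supset FL$ and $[\phi^m(M):\phi^m(F)L]=[M:FL]$.
\end{proof}

We assume from here on that $G$ is tame or parallel. Let $\overline{\Lambda}\subset T_X$ be the Zariski closure of $\bigcup_m\Lambda_m$, and let $T$ be its identity component. We can now identify the fibration.

\begin{lemma}\label{lem28}
\begin{enumerate}
\item $L$ is the algebraic closure of $K(A/T)$.
\item Every exceptional prime divisor is vertical.
\item $\phi(\tF L)\subset\tF L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elements of $F_0$ are invariant under all $\Lambda_m$, hence under $\overline\Lambda$. So $F_0\subset K(A/T)$. Conversely, let $u\in K(A/\overline\Lambda)$. Its degree over $\phi^m(P)$ is at most
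$$[\tF^{\Lambda_m}:\phi^m(F)]_s=|G|s^m/|\Lambda_m|.$$
By Proposition \ref{prop21} and Lemma \ref{lem27}, this is bounded as $m$ runs through the multiples of $r$. The fields $\phi^m(P)$ decrease, so the minimal polynomial of $u$ over $\phi^m(P)$ is eventually independent of $m$. Its coefficients then lie in $L_0$, and $u\in L$. As $\overline\Lambda/T$ is finite, this proves (1).

By Lemma \ref{lem22}, the image in $A$ of an exceptional prime divisor of $\tX$ is a proper closed subset invariant under $T$. It does not dominate $A/T$, so (2) follows from (1).

By (2), \eqref{eq21} and \eqref{eq22}, the extension $\tF\phi(\tF)/\tF$ is unramified at every prime divisor of $A$ which dominates $A/T$. By (F3), the corresponding cover is \'etale over the generic fiber of $A\to A/T$. Over $L$, this fiber becomes isomorphic to the abelian variety $T_L$, with function field $\tF L$. The point $\phi(\xi)$ lies over the generic point of $A$, and $\pi(\phi(\xi))$ is defined over $\phi(F)\subset\tF L$. So Lemma \ref{lem23} gives $\phi(\xi)\in A(\tF L)$, which proves (3).
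\end{proof}

{\it Completion of the proof of Theorem \ref{mainthm1}.}
By Lemma \ref{lem28} (3), we may apply Lemma \ref{lem27} to $M=\tF L$ and any $m$. With Lemma \ref{lem25} this gives
$$|\Lambda_m|\ge[M:\phi^m(M)]_s=[FL:\phi^m(F)L]_s=s^m.$$
By \eqref{eq23}, $|\Lambda_m|=s^m$. So $\tF^{\Gamma_m}$ is purely inseparable over $\phi^m(F)$. The case $m=1$ is assertion (1), with $\Lambda=\Lambda_1$.

We next prove (3). If $T_X$ is finite, then $s^m\le|T_X|$ for all $m$. So $s=1$, and the finite morphism $f$ is purely inseparable, hence bijective. Thus (a) implies (b). A bijective separable self morphism is finite and birational, so (b) implies (c). By Lemma \ref{lem22}, (c) implies (a).

For (2), let $f$ be separable. Then $f^m\circ\rho$ is the quotient by $\Gamma_m$. Let $R_m$ be its ramification divisor, so that
$$R_m\sim K_{\tX}-(f^m\circ\rho)^*K_X,\qquad R_{m+1}=R_m+(f^m\circ\rho)^*R_f,$$
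where $R_f$ is the ramification divisor of $f$. It suffices to show that $R_m$ is eventually constant.

Since $K_A\sim0$ and $|G|K_{\oX}\sim0$, the classes $K_{\tX}$ and $|G|K_X$ are represented by exceptional divisors. By Lemma \ref{lem28} (2) and \eqref{eq21}, $|G|R_m$ is linearly equivalent to a combination of vertical divisors. Its restriction to a general fiber of $\tX\to A/T$ is effective and linearly trivial, hence zero. So every component $D$ of $R_m$ is vertical.

Such a $D$ is fixed pointwise by some $1\ne\gamma\in\Gamma_m$. Suppose that $D$ is not exceptional. Then $\tnu(D)$ is the preimage of a prime divisor of $A/T$ fixed pointwise by $\gamma$, and $\gamma'$ is the identity on $T$. If $\gamma$ acted trivially on $A/T$, we would have $(\gamma'-1)^2=0$. As $\gamma'$ has finite order, this forces $\gamma'=1$, and then $\gamma=1$ because it has a fixed point. So $\gamma$ acts non-trivially on $A/T$. But $\bigcup_m\Gamma_m$ acts on $A/T$ through a finite group. Therefore only finitely many prime divisors $D$ occur in all the $R_m$ together.

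For each of them, the inertia group in $\Gamma_m$ increases with $m$ and meets $\Lambda_m$ trivially. So it has order at most $|G|$ and is eventually constant. The coefficient of $D$ in $R_m$ depends only on this inertia group. Hence $R_m$ is eventually constant and $R_f=0$. \qed

\section{Proof of Theorem \ref{mainthm2}}\label{sect3}

In this section $G$ is parallel and $\psi$ is as in Theorem \ref{mainthm2} (1). Let $\Sigma:=\bigcup_{g\ne1}\Fix(g)$. The morphism $\pi$ is \'etale over $\oX\setminus\pi(\Sigma)$.

\begin{lemma}\label{lem31}
The rational map $\psi\circ\pi$ sends no prime divisor of $A$ into $\pi(\Sigma)$.
\end{lemma}
\begin{proof}
Suppose that a prime divisor $D$ is sent into $\pi(\Fix(g))$ with $g\ne1$. As $A_g$ is $G$-stable, we can form $Z:=(A/A_g)/G$. We have $\dim Z\ge2$, because $G$ is free in codimension one. The composite
$$\gamma:A\xrightarrow{\ \pi\ }\oX\overset{\psi}{\dashrightarrow}\oX\longrightarrow Z$$
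is dominant and sends $D$ to a point. It is defined on an open set $A^0$ whose complement has codimension $\ge3$.

Let $H_1,H_2$ be general members of a very ample linear system $|H|$ on $Z$. Then $\gamma^{-1}(H_1\cap H_2)$ is a non-empty subset of pure codimension two in $A^0$. Let $S\subset A$ be a general complete intersection surface of very ample divisors ($S=A$ if $n=2$). Then $S$ is a smooth projective surface contained in $A^0$, and it meets $\gamma^{-1}(H_1\cap H_2)$ in a non-empty finite set. So $H_S:=(\gamma|_S)^*H$ satisfies $(H_S^2)>0$.

The divisor $C:=D|_S$ is effective and non-zero, and $(C.H_S)=0$. By the Hodge index theorem, $(C^2)<0$. But $D$ is nef, as is every effective divisor on an abelian variety. This is a contradiction.
\end{proof}

{\it Completion of the proof of Theorem \ref{mainthm2}.}
Regard $\psi\circ\pi$ as a $K(A)$-point of $\oX$, and let $\eta\in A(\overline{K(A)})$ be a point above it. By Lemma \ref{lem31}, $K(A)(\eta)/K(A)$ is unramified at all prime divisors of $A$. By Lemma \ref{lem23}, $\eta$ is defined over $K(A)$. It is thus a dominant rational map $\psi_A:A\dashrightarrow A$, necessarily a morphism, with $\pi\circ\psi_A=\psi\circ\pi$. The morphism $\pi\circ\psi_A$ is $G$-invariant, so $\psi$ is a morphism. This proves (1).

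Let $X$ be as in (2), and let $f$ be a surjective self morphism of $X$. Then (1) applies to $\nu\circ f\circ\nu^{-1}$ and yields $f_A:A\to A$ inducing $f$. Since $\rho$ is finite and $\tX$ is normal, $f_A$ also induces a finite morphism
\begin{equation}\label{eq31}
\widetilde f:\tX\to\tX\quad\text{with}\quad\rho\circ\widetilde f=f\circ\rho.
\end{equation}
If $f\in\Aut(X)$, then $\widetilde f$ has degree one and is an automorphism. It normalizes the Galois group $G$ of $\rho$, and is determined by $f$ up to $G$. Conversely, elements of $N_X$ descend to $X$. Hence $\Aut(X)=N_X/G$.

Let $K=\overline\Q$. KSC holds for every surjective self morphism of an abelian variety (\cite[Theorem 4]{KS16a}, \cite[Theorem 1.2]{Si17}). For two surjective self morphisms related by an equivariant, dominant, generically finite rational map, KSC holds for one if and only if it holds for the other \cite[Lemma 2.5]{MZ22}. Applying this to $\nu^{-1}\circ\pi:A\dashrightarrow X$ proves KSC for $f$. \qed

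\section{Proof of Theorem \ref{mainthm3}}\label{sect4}

Let $X$ be as in Theorem \ref{mainthm3}. Then $\tX=\Bl_\Sigma A$, and $T_X$ is finite because it preserves $\Sigma$. So $\End(X)=\Aut(X)$ by Theorem \ref{mainthm1}. The group $N(G)$ preserves $\Sigma$, hence equals $N_X$. For $n\ge3$, Theorem \ref{mainthm2} then gives $\Aut(X)=N(G)/G$.

Now let $p>0$ and let $f:X\to X$ be surjective. By Theorem \ref{mainthm1}, $f$ is purely inseparable. We keep the notation $F=K(X)$, $\tF=K(A)$.

\begin{lemma}\label{lem41}
There is a power $q$ of $p$ such that $\deg f=q^n$ and $f^*F\subset F^q$.
\end{lemma}
\begin{proof}
Assume first that $n\ge3$, and take $f_A$ and $\widetilde f$ as in \eqref{eq31}. They are purely inseparable of degree $\deg f$. For $b\in\Sigma$, let $\sE_b\subset\tX$ be the exceptional divisor over $b$. Fix $b\in\Sigma$ and let $a:=f_A^{-1}(b)$. Then $\tnu^{-1}(a)=\widetilde f^{-1}(\sE_b)$ is a divisor. So $a\in\Sigma$, and $\widetilde f^*\sE_b=q\sE_a$ for an integer $q\ge1$. Since $(\sE_a^n)=(\sE_b^n)=(-1)^{n-1}$, we get $\deg f=q^n$. In particular $q$ is a power of $p$. Moreover,
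$${\rm ord}_a(f_A^*u)=q\cdot{\rm ord}_b(u)\qquad(u\in\sO_{A,b}).$$
If $q>1$, the differential of $f_A$ vanishes at $a$, hence everywhere. So $f_A=f_1\circ\Fr_p$ for a morphism $f_1:A^{(p)}\to A$, which satisfies the same relation with $q/p$ in place of $q$. By induction, $f_A$ factors through $\Fr_q$. Thus $f^*F\subset F\cap\tF^q$, and this field is $F^q$ because $\tF/F$ is separable.

Assume next that $X=X_k^2$, so that $p\ge5$. The exceptional curves $\sE_i$ of $\nu$ satisfy $(\sE_i^2)=-k_i$ with $k_i\in\{2,3,4,6\}$, and $K_X\equiv-\sum_i(1-2/k_i)\sE_i$. By adjunction, every other irreducible curve has self-intersection $\ge-2$. So the self-intersection of every negative curve is prime to $p$.

Let $C$ be a negative curve and write $f^*C=eC'$ with $C'$ integral. Then $e^2(C'^2)=\deg f\cdot(C^2)$, where $e$ and $\deg f$ are powers of $p$. It follows that $e^2=\deg f$. Thus $q:=e$ does not depend on $C$.

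The two projections of $E\times E$ induce fibrations $X\to E/\mu_k\simeq\P^1$. Choose a coordinate on $\P^1$ whose zero and pole are branch points of $E\to\P^1$, and let $u_1,u_2\in F$ be its two pullbacks. A fiber over a branch point is connected, and contains both an exceptional and a non-exceptional curve. So all its components are negative. Hence $\dv(f^*u_i)=qD_i$ for integral divisors $D_i$. The surface $X$ is K3 or rational \cite[Remark 1.2]{Og24}, so ${\rm Pic}(X)$ is torsion free and $D_i$ is principal. Therefore $f^*u_i\in F^q$. Since $F/K(u_1,u_2)$ is separable, we have $F=F^q(u_1,u_2)$, and so $f^*F\subset F^q$.
\end{proof}

{\it Completion of the proof of Theorem \ref{mainthm3}.}
As $[F:F^q]=q^n$, Lemma \ref{lem41} gives $f^*F=F^q$. Both $f$ and $\Fr_q$ are finite homeomorphisms onto normal varieties. Each therefore identifies the structure sheaf of its target with $\sO_X\cap F^q$. Hence $f=\iota\circ\Fr_q$ for an isomorphism $\iota:X^{(q)}\to X$. \qed

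\begin{thebibliography}{CCCCCC}

\bibitem[BC13]{BC13} T. Bayraktar, S. Cantat, {\it Constraints on automorphism groups of higher dimensional manifolds}, J. Math. Anal. Appl. {\bf 405} (2013) 209--213.

\bibitem[Ca10]{Ca10} S. Cantat, {\it Invariant hypersurfaces in holomorphic dynamics}, Math. Res. Lett. {\bf 17} (2010) 833--841.

\bibitem[CMZ20]{CMZ20} P. Cascini, S. Meng, D.-Q. Zhang, {\it Polarized endomorphisms of normal projective threefolds in arbitrary characteristic}, Math. Ann. {\bf 378} (2020) 637--665.

\bibitem[Co06]{Co06} B. Conrad, {\it Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. {\bf 52} (2006) 37--108.

\bibitem[Fu02]{Fu02} Y. Fujimoto, {\it Endomorphisms of smooth projective 3-folds with non-negative Kodaira dimension}, Publ. RIMS, Kyoto Univ. {\bf 38} (2002) 33--92.

\bibitem[Jo83]{Jo83} J.-P. Jouanolou, {\it Th\'eor\`emes de Bertini et applications}, Progr. Math. {\bf 42}, Birkh\"auser, 1983.

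\bibitem[KS16a]{KS16a} S. Kawaguchi, J. H. Silverman, {\it Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. {\bf 368} (2016) 5009--5035.

\bibitem[KS16b]{KS16b} S. Kawaguchi, J. H. Silverman, {\it On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. {\bf 713} (2016) 21--48.

\bibitem[Ko98]{Ko98} S. Kond\=o, {\it The automorphism group of a generic Jacobian Kummer surface}, J. Algebraic Geom. {\bf 7} (1998) 589--609.

\bibitem[LL19]{LL19} J. Lesieutre, D. Litt, {\it Dynamical Mordell--Lang and automorphisms of blow-ups}, Algebr. Geom. {\bf 6} (2019) 1--25.

\bibitem[MZ22]{MZ22} S. Meng, D.-Q. Zhang, {\it Kawaguchi--Silverman conjecture for certain surjective endomorphisms}, Doc. Math. {\bf 27} (2022) 1605--1642.

\bibitem[MZ23]{MZ23} S. Meng, D.-Q. Zhang, {\it Structures theorems and applications of non-isomorphic surjective endomorphisms of smooth projective threefolds}, arXiv:2309.07005.

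\bibitem[Mm70]{Mm70} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

\bibitem[Na02]{Na02} N. Nakayama, {\it Ruled surfaces with non-trivial surjective endomorphisms}, Kyushu J. Math. {\bf 56} (2002) 433--446.

\bibitem[Na10]{Na10} N. Nakayama, {\it Separable endomorphisms of surfaces in positive characteristic}, Adv. Stud. Pure Math. {\bf 60} (2010) 301--330.

\bibitem[NZ10]{NZ10} N. Nakayama, D.-Q. Zhang, {\it Polarized endomorphisms of complex normal varieties}, Math. Ann. {\bf 346} (2010) 991--1018.

\bibitem[Og24]{Og24} K. Oguiso, {\it Endomorphisms of a variety of Ueno type and Kawaguchi-Silverman Conjecture}, arXiv:2401.04386.

\bibitem[SGA1]{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\end{thebibliography}
\end{document}
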